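\documentclass[aps,pre,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\jcs}{cs}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Hf}{{\cal H}}

\begin{document}

\title{Exact Moving Solitons and Periodic Waves of a Classical
Discrete Anisotropic Heisenberg Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain travelling waves in closed form for the classical nearest neighbor
Heisenberg chain with exchange constants $A,B,C$ and on-site anisotropy $D$.
The uniaxial chain, $A=B$, has a two-parameter family of elliptic travelling
waves whenever $|C-2D|<|A|<|C|$. In an explicit open part of this region it also
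has a soliton that moves without radiation, and elliptic waves of every
wavelength greater than two lattice spacings. For an open set of fully
anisotropic chains we find cnoidal travelling waves at an explicit value of the
transverse field, with moving solitons on a hypersurface. We evaluate the energy
of the uniaxial soliton, show that the above region is sharp within a natural
class of elliptic waves, and show that for $D=0$ Lam\'e polynomials of any order
give no moving waves with new wave numbers.
\end{abstract}
\maketitle

\section{Introduction}

A localized wave moving on a lattice usually resonates with the linear modes and
loses energy to them. The integrable lattices of Ablowitz and Ladik \cite{AL}
and of Ishimori \cite{Ish} are exceptions, and the former also has elliptic waves
with a nontrivial phase \cite{BS}. Away from integrability, motion without
radiation has been found at special velocities in saturable nonlinear
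Schr\"odinger lattices \cite{MCKC,OB}. Closed formulas are known mainly for
models whose nonlinearity has been tailored or tuned for the purpose
\cite{FZK,KDS}.

The classical Heisenberg chain leaves little room for such tuning, since its
Hamiltonian is quadratic in the spins. Its continuum limit has a complete soliton
theory \cite{KIK}, but exact results on the lattice are scarce. Roberts and
Thompson \cite{RT} and Granovskii and Zhedanov \cite{GZ} found spin waves,
rigid body motions and static elliptic structures. The static structures have
recently been studied as quantum scars \cite{BBH,ZLCZ}. Standing breathers are
known to exist \cite{ZFF,SS}, and elliptic modes confined to a few sites were
studied in Ref.~\cite{LSS}. For the isotropic chain, moving solitons have been
obtained approximately \cite{SSL}, and numerically by deforming those of the
Ishimori chain \cite{MBHM}.

The work closest to ours is that of Lakshmanan and Saxena \cite{LS}. They took
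the spin components proportional to $\sn u$, $\cn u$ and $\dn u$, with
$u=pn-\omega t+\delta$. For nonzero modulus and $\omega\ne0$ this forces $p=2K$
or $4K$. Neighboring spins are then in phase or in antiphase, so the wave does not
progress along the chain, and it has no localized limit. They found no extension
to the fully anisotropic chain in a field. They suggested looking for further
solutions among higher Lam\'e functions and among expressions with elliptic
functions in a denominator.

In this paper we construct waves that do progress along the chain. Our profiles
have two poles in each period cell, separated by exactly one lattice step. The
equation of motion then reduces to two conditions on their residues. This gives
the following results.
\begin{enumerate}
\item For $A=B=1$ the chain has an explicit moving soliton whenever
\be\label{region}
C>1,\qquad |C-2D|<1,\qquad 4D<(C^2-1)\big(C+\sqrt{C^2-1}\big).
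\ee
These are inequalities, so no relation among the couplings is needed.
\item Under the first two inequalities the chain has a two-parameter family of
elliptic travelling waves. Under all three, every wavelength $L>2$ occurs. The
solutions of Ref.~\cite{LS} have spatial period one or two.
\item For an explicit open set of couplings $(A,B,C,D)$, the fully anisotropic
chain has a cnoidal travelling wave at an explicit value of the transverse field.
On a hypersurface of couplings this wave is a moving soliton.
\end{enumerate}
To our knowledge these are the first moving solitons in closed form for a nearest
neighbor chain with bilinear exchange.

The paper is organized as follows. Section II contains the model, the residue
conditions and a parametrization of the spin vector. In Sec.~III we construct the
soliton and the periodic waves of the uniaxial chain, and in Sec.~IV we compute
the soliton energy. Section V treats the fully anisotropic chain in a field.
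Section VI shows which restrictions on the couplings are necessary, and Sec.~VII
gives our conclusions. The elliptic function formulas that we use are collected
in the Appendix.

\section{The Anisotropic Spin Chain}

\subsection{Equation of motion}

The unit vectors $\vec S_n$, $n\in\mathbb Z$, have the Hamiltonian
\be\label{ham}
H=-\sum_n\big(AS_n^xS_{n+1}^x+BS_n^yS_{n+1}^y+CS_n^zS_{n+1}^z\big)
-D\sum_n(S_n^z)^2-\vec\Hf\cdot\sum_n\vec S_n .
\ee
With $\hat J={\rm diag}(A,B,C)$ and $\hat D={\rm diag}(0,0,D)$ they evolve
according to\footnote{This is Eq.~(5) of Ref.~\cite{LS}. The component equations
(6) and (7) of that paper carry the opposite sign of $D$.}
\be\label{eom}
\frac{d\vec S_n}{dt}=\vec S_n\times\big[\hat J(\vec S_{n+1}+\vec S_{n-1})
+2\hat D\vec S_n+\vec\Hf\big].
\ee
We label the axes $1,2,3$, a cyclic permutation of $x,y,z$, and take
$\vec\Hf=\Hf\vec e_3$. Scalar and vector products are extended bilinearly to
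complex vectors. We write Cartesian components as $(a_1,a_2,a_3)$ and circular
components as $[a^+,a^-,a_3]$, where $a^\pm=a_1\pm ia_2$. Then
\begin{gather}
\vec a\cdot\vec b=\tfrac12(a^+b^-+a^-b^+)+a_3b_3,\nonumber\\
(\vec a\times\vec b)_3=\frac{a^-b^+-a^+b^-}{2i},\qquad
(\vec a\times\vec b)^+=i(a_3b^+-a^+b_3).\label{prod}
\end{gather}

A travelling wave $\vec S_n=\vec F(u)$, $u=pn-\omega t+\delta$, solves
Eq.~(\ref{eom}) if and only if
\be\label{tw}
\vec G=\Hf\,\vec e_3\times\vec F,
\ee
where
\be\label{G}
\vec G(u)=\omega\vec F'(u)+\vec F(u)\times
\big[\hat J\vec F(u+p)+\hat J\vec F(u-p)+2\hat D\vec F(u)\big].
\ee

\subsection{Profiles with two poles}

Let $\Lambda$ be the rectangular lattice generated by $2K$ and $2iK'$. Let $p$ be
real and not a multiple of $K$, and put
\be
h=p/2,\qquad u_\pm=iK'\pm h .
\ee
We consider meromorphic profiles $\vec F$ that are real on the real axis, satisfy
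$\vec F\cdot\vec F=1$, and have the following properties.
\begin{itemize}
\item[(a)] A shift of $u$ by an element of $\Lambda$ acts on $\vec F$ as a
constant rotation about $\vec e_3$, possibly through a complex angle, that
commutes with $\hat J$ and $\hat D$.
\item[(b)] $F^+(-u)=F^-(u)$ and $F_3(-u)=F_3(u)$.
\item[(c)] Modulo $\Lambda$, the only poles are simple ones at $u_\pm$. Their
residues $\vec r_\pm$ have third components $\pm R\ne0$.
\end{itemize}
Thus $F_3$ is an elliptic function of order two, and
$\vec r_\pm\cdot\vec r_\pm=0$.

{\bf Criterion.} {\it Suppose that $\omega$ is real and}
\begin{gather}
\vec F(u_++p)\times\hat J\vec r_+=0,\label{c1}\\
\omega\,\vec r_+=\vec r_+\times(\hat J\vec r_-+2\hat D\vec r_+).\label{c2}
\end{gather}
{\it Then Eq.~(\ref{tw}) holds with a real constant $\Hf=\Hf_0$.}

To prove this, note from (a) and (b) that $\vec G$ transforms like $\vec F$ under
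$\Lambda$, and that
\be\label{Gsym}
G^+(-u)=-G^-(u),\qquad G_3(-u)=-G_3(u).
\ee
The term $\vec F(u)\times\hat J\vec F(u-p)$ can be singular only at $u_\pm$ and
$u_++p$. Equation (\ref{c1}) removes the last singularity. By reflection, the
term $\vec F(u)\times\hat J\vec F(u+p)$ is also singular only at $u_\pm$.
Equation (\ref{c2}) cancels the double pole of $\vec G$ at $u_+$, and hence also
the one at $u_-\equiv-u_+$. So $\vec G$ has at most simple poles, located at
$u_\pm$.

The function $G_3$ is elliptic and odd. Its two residues are equal because it is
odd, and they add up to zero because it is elliptic. It is therefore constant, and
the constant is zero. The identity $\vec F\cdot\vec G=0$ now gives
\be
\vec G=\mu\,\vec e_3\times\vec F,\qquad
\mu=\frac{G^+}{iF^+}=-\frac{G^-}{iF^-}.
\ee
The function $\mu$ is elliptic, and it is even by Eq.~(\ref{Gsym}). It is regular
at $u_\pm$, since $r_\pm^+r_\pm^-=-R^2\ne0$.

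Any other pole $u_0$ of $\mu$ is a common zero of $F^+$ and $F^-$. Since
$F^+F^-=1-F_3^2$, one of the functions $F_3\mp1$ then has a multiple zero at
$u_0$. That function has order two, so the zero is exactly double and is its only
zero modulo $\Lambda$. Hence $F^\pm$ have simple zeros at $u_0$, and
$-u_0\equiv u_0$. The pole of $\mu$ would thus be simple, while $\mu$ is even
about $u_0$. This is impossible. So $\mu$ is a constant, which is real because
$\vec F$ and $\vec G$ are real on the real axis. The criterion is proved.

Equation (\ref{c1}) says that a singularity in complex time stays on two adjacent
sites, which is in the spirit of singularity confinement \cite{GRP}. Matching
poles is also how the local identities for Jacobi functions are proved
\cite{KLS}.

For a nonzero null vector $\vec r$ one has
$\vec r\times(\vec r\times\vec c)=(\vec r\cdot\vec c)\,\vec r$. We will use the
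consequence that
\be\label{null}
\vec r\times\vec c\ \text{ is a multiple of }\vec r
\quad\Longleftrightarrow\quad\vec r\cdot\vec c=0 .
\ee
Thus Eq.~(\ref{c2}) is one scalar condition together with a formula for $\omega$.

\subsection{Parametrization of the spin vector by shifted elliptic functions}

Let $k>0$ be the modulus and $k'^2=1-k^2$. We take $0<p<K$ if $k\le1$. We also
allow $k>1$, with the conventions of the Appendix, and then take $0<p<2K$,
$p\ne K$. Define
\be\label{lnt}
\ell=\frac{\dn p}{\cn^2p},\qquad \nu=k'^2\jsc^4p,\qquad
\tau=\frac{\jcs 2p}{\jcs p}=\frac{1-\nu}{2\ell},
\ee
where the last equality is the duplication formula. With $f=\dn(u+h)$,
$g=\dn(u-h)$ and real constants $q,\varphi$, we set
\begin{align}
F^\pm&=R\,e^{\pm iqu/p}\big(e^{\pm i\varphi}f+e^{\mp i\varphi}g\big),\nonumber\\
F_3&=R\big[(\ell+\cos2\varphi)\jcs p-fg\,\jsc p\big],\qquad
R=\frac{\jsc p}{\sqrt{(\ell+\cos2\varphi)^2-\nu}} .\label{par}
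\end{align}
The radicand is positive. For $k>1$ this is because $\nu<0$. For $k\le1$ we have
$\ell^2=(1+\jsc^2p)(1+k'^2\jsc^2p)>(1+\sqrt\nu)^2$. The identity (\ref{biq})
gives $F^+F^-+F_3^2=1$. At $k=1$ these are the profiles of the Ishimori soliton
\cite{Ish,MBHM}, except that $q$ is now independent of $\varphi$.

For $k\ne1$, properties (b) and (c) hold. Property (a) holds if the couplings are
symmetric about $\vec e_3$. It also holds for arbitrary couplings if $q=0$, since
the rotations are then through $0$ or $\pi$.

From $\dn(iK'+x)=-i\jcs x$ we find
\be\label{res}
\vec r_\pm=\pm R\,[\,w_\pm,\,-1/w_\pm,\,1\,],
\ee
with $w_+=-ie^{i(qu_+/p-\varphi)}$ and $w_+/w_-=-e^{i(q-2\varphi)}$. In the same
way,
\be\label{val}
\vec F(u_++p)=R\jcs p\,\Big[\,w_+e^{iq}(1+\tau e^{2i\varphi}),\;
-\frac{e^{-iq}}{w_+}(1+\tau e^{-2i\varphi}),\;\ell+\cos2\varphi+\tau\Big].
\ee

\section{Moving Solutions: Uniaxial Case ($A=B$)}

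We take $(1,2,3)=(x,y,z)$ and rescale time so that $A=B=1$. Reversing time and
rotating every second spin by $\pi$ about $z$ changes the signs of $C$, $D$ and
$\Hf$. In the region $|C-2D|<1<|C|$ and on its edges $|C-2D|=1$ we may therefore
write
\be\label{etachi}
C=\cosh\eta,\qquad C-2D=\cos\chi,\qquad \eta>0,\quad 0\le\chi\le\pi .
\ee
Then $D>0$. We also put
\be\label{dm}
d=|e^\eta-e^{i\chi}|=2\sqrt{De^\eta},\qquad
m=\frac{e^{2\eta}-1}{2d}=\sqrt{\frac{e^\eta\sinh^2\eta}{4D}} .
\ee
The last inequality in (\ref{region}) reads $m>1$.

The value of $\Hf_0$ imposes no restriction here. Multiplying $S_n^+$ by
$e^{-i(\Hf-\Hf_0)t}$ turns a solution in the field $\Hf_0$ into one in any
longitudinal field $\Hf$, including $\Hf=0$.

Null residues with third components $\pm R$ always have the form (\ref{res}). By
Eqs.~(\ref{prod}) and (\ref{null}), condition (\ref{c2}) is equivalent to
\be\label{c2u}
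C-2D=\frac12\Big(\frac{w_-}{w_+}+\frac{w_+}{w_-}\Big),\qquad
\omega=\frac{R}{2i}\Big(\frac{w_-}{w_+}-\frac{w_+}{w_-}\Big).
\ee
The criterion is therefore met if $R$ is real and
\be\label{U}
\vec F(u_++p)\propto[\,w_+,\,-1/w_+,\,C\,],\qquad
\frac{w_+}{w_-}=e^{-i\chi},\qquad\omega=R\sin\chi .
\ee

\subsection{The moving soliton}

For the profile (\ref{par}), the first two conditions in (\ref{U}) hold if
\be\label{Udn}
C\,e^{iq}(1+\tau e^{2i\varphi})=\ell+\cos2\varphi+\tau,\qquad
e^{2i\varphi}=-e^{i(q+\chi)} .
\ee
These conditions remain sufficient at $k=1$. To see this, keep $p$ and $\varphi$
fixed, take $k$ slightly below $1$, and read Eq.~(\ref{Udn}) as the definition of
real numbers $q$, $C$ and $\chi$. They depend continuously on $k$, because
$|\tau|<1$. The criterion applies for each $k<1$, and Eq.~(\ref{tw}) passes to the
limit.

At $k=1$ we have $\ell=\cosh p$ and $\tau=1/(2\cosh p)$. The first equation in
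(\ref{Udn}) becomes
\be
Ce^{iq}\,(2\cosh p+e^{2i\varphi})
=\tfrac12\big(|2\cosh p+e^{2i\varphi}|^2+1\big).
\ee
It holds if $2\cosh p+e^{2i\varphi}=e^{\eta-iq}$. Eliminating $\varphi$, we are
left with the single complex equation
\be\label{one}
2\cosh p=e^{\eta-iq}+e^{i(q+\chi)} .
\ee
For $e^{iq}=(e^\eta-e^{-i\chi})/d$ its right side is $(e^{2\eta}-1)/d=2m$. So it
has a solution $p>0$ whenever $m>1$. Moreover
$4\cosh p\,(\cosh p+\cos2\varphi)=e^{2\eta}-1$, which gives $R=2\sinh p/d$.

The constant $\Hf_0=G^+/(iF^+)$ can be evaluated as $u\to+\infty$. There
$F_3\to1$ and $F^+$ is asymptotically proportional to $e^{(iq/p-1)u}$. We find
$\Hf_0=\omega q/p-2C-2D+2\cosh p\cos q$, and arrive at the following solution.

{\bf Result 1.} {\it Let $A=B=1$, $C>1$, $|C-2D|\le1$ and $m>1$. In any field
$\Hf$ along $z$, and for any real $\delta$, Eq.~(\ref{eom}) has the solution}
\begin{align}
S_n^x+iS_n^y&=R\,e^{i(qn-\Omega t)}
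\big[\sech x_n-e^{-i(q+\chi)}\sech x_{n-1}\big],\nonumber\\
S_n^z&=1-R\,(\tanh x_n-\tanh x_{n-1}),\qquad x_n=pn-\omega t+\delta,\label{sol}
\end{align}
{\it where}
\begin{gather}
\cosh p=m,\qquad e^{iq}=\frac{e^\eta-e^{-i\chi}}{d},\qquad
R=\frac{2\sinh p}{d},\nonumber\\
\omega=R\sin\chi,\qquad\Omega=\Hf+2C+2D-2\cosh p\cos q .\label{solpar}
\end{gather}
{\it Its velocity $\omega/p$ is nonzero throughout the region (\ref{region}).}

For every $C>1$ the region (\ref{region}) contains an interval of values of $D$,
since $m=(e^\eta+1)/2>1$ at $\chi=0$. For $C\ge5/3$ it contains the whole
interval $|C-2D|<1$, since there $m>(e^\eta-1)/2\ge1$. As an example, $C=5/3$ and
$D=5/6$ give
\be
\chi=\frac\pi2,\quad\cosh p=\frac4{\sqrt{10}},\quad
e^{iq}=\frac{3+i}{\sqrt{10}},\quad R=\omega=\frac{\sqrt6}5,\quad
\Omega=\Hf+\frac{13}5 .
\ee

A magnon of wave number $Q$ has the frequency $\Hf+2C+2D-2\cos Q$. If
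$\omega\ne0$, this bounded curve meets the line $\Omega+(Q-q)\omega/p$. The
soliton is thus in resonance with the magnons, and yet it emits none.

\subsection{Periodic waves and their dispersion relation}

Now let $0<\chi<\pi$, $0<k<1$ and $0<p<K$. A larger family of profiles comes from
taking the stereographic variable to be a ratio of theta functions,
\be\label{W}
W(u)=\lambda\,e^{iqu/p}\,\frac{\theta_2(u-i\beta)}{\theta_4(u-i\alpha)},
\qquad -K'<\alpha,\beta<K' .
\ee
With $N(u)=W(u)W(-u)$ we put
\be\label{FW}
F^\pm(u)=\frac{2W(\pm u)}{1+N(u)},\qquad F_3(u)=\frac{1-N(u)}{1+N(u)} .
\ee
The constants $\lambda>0$ and $q\in\mathbb R$ are fixed by
\be\label{lq}
\lambda e^{i\psi}=\frac{\theta_1(h-i\alpha)}{\theta_3(h-i\beta)},\qquad
q=2\psi+\pi-\chi .
\ee
For real $u$ we have $W(-u)=\overline{W(u)}$, so $\vec F$ is a real unit vector.
A shift by a period multiplies $W(u)$ by a constant and $W(-u)$ by the reciprocal
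constant. Hence (a) and (b) hold, and $N$ is elliptic. It has order two, with
zeros at $K\pm i\beta$ and poles at $iK'\pm i\alpha$.

To check (c), we use Eq.~(\ref{half}). For real $x$ it gives
\be\label{V}
W(iK'+x)={\rm const}\cdot V(x),\quad N(iK'+x)=-\lambda^2|V(x)|^2,\quad
V(x)=e^{iqx/p}\,\frac{\theta_3(x-i\beta)}{\theta_1(x-i\alpha)} .
\ee
Here $V(-x)=-\overline{V(x)}$, and $V$ is finite and nonzero for $0<|x|<2K$. By
Eq.~(\ref{lq}), $N(u_\pm)=-1$. So $u_\pm$ are the two zeros of $1+N$, and they
are simple. The poles of $W(\pm u)$ are not poles of $\vec F$, because $W(\mp u)$
does not vanish there. This proves (c). The residues have the form (\ref{res})
with $w_\pm=W(u_\pm)$ and $R=2/N'(u_+)$. Explicitly,
\be\label{R}
\frac1R=\re\left[\frac{\theta_1'(h-i\alpha)}{\theta_1(h-i\alpha)}
-\frac{\theta_3'(h-i\beta)}{\theta_3(h-i\beta)}\right]\ne0 .
\ee

The second condition in (\ref{U}) holds by the choice of $q$:
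\be
\frac{w_+}{w_-}=\frac{V(h)}{V(-h)}=-e^{i(q-2\psi)}=e^{-i\chi}.
\ee
For the first condition we use Eq.~(\ref{thprod}), which gives
\be
\frac{V(h)^2}{V(-h)V(3h)}
=\frac{\jcs^2p-\jcs^2(h-i\alpha)}{\jcs^2p+k'^2\nd^2(h-i\beta)} .
\ee
Suppose that this ratio equals $Z=e^{\eta-i\chi}$, that is,
\be\label{disp}
\jcs^2(h-i\alpha)=\jcs^2p-Z\big[\jcs^2p+k'^2\nd^2(h-i\beta)\big].
\ee
Then $V(3h)=e^{-\eta}V(h)$. At the point $u_++p=iK'+3h$ we thus have
$W=e^{-\eta}w_+$ and $N=-e^{-2\eta}$. Therefore
\be
\vec F(u_++p)=\frac{1}{\sinh\eta}\,[\,w_+,\,-1/w_+,\,\cosh\eta\,],
\ee
as required.

Every solution of Eq.~(\ref{disp}) thus yields the exact wave
\be\label{wave}
S_n^x+iS_n^y=e^{-i(\Hf-\Hf_0)t}F^+(u),\qquad S_n^z=F_3(u),\qquad
\omega=R\sin\chi\ne0 .
\ee
Equations (\ref{R}), (\ref{disp}) and (\ref{wave}) form its nonlinear dispersion
relation. The second component of Eq.~(\ref{tw}) at $u=0$, where $F_1\ne0$, gives
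\be
\Hf_0=\frac{\omega F_2'(0)+2F_3(0)F_1(p)}{F_1(0)}-2CF_3(p)-2DF_3(0).
\ee
By matching residues and using $F_3(K+i\beta)=1$, one also obtains
\be
S_n^z=1-R\jsc p\,\big[\dn(u+h)\dn(u-h)-k'^2|\nd(h+i\beta)|^2\big].
\ee
The least real period of $F_3$ is $2K$. The wavelength of $S_n^z$ is therefore
$L=2K/p$ lattice spacings.

\subsection{Waves of prescribed wavelength}

It remains to solve Eq.~(\ref{disp}) for given couplings. Fix $L>2$, put
$p=2K/L$, and let $\zeta(k,\beta)$ denote the right side of Eq.~(\ref{disp}).
Since $Z$ is not real, $\zeta(k,0)$ is not real for any $0\le k<1$.

By Eq.~(\ref{inv}), the equation $\jcs^2\xi=\zeta$ with nonreal $\zeta$ has exactly
one root in the rectangle $0<\re\xi<K$, $|\im\xi|<K'$. This root is continuous in
$(\zeta,k)$, including at $k=0$. We must find $k$ such that $\re\xi=h$, and then
$\alpha=-\im\xi$ solves Eq.~(\ref{disp}). We first compare $\re\xi$ with $h$ at
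the two ends of the range of $k$, for $\beta=0$.

{\bf Case (i): $k=0$.} Here $p=\pi/L$ and $\sin^2\xi=\sin^2p/(1-Z)$. Hence
\be
\cos(2\re\xi)=|\cos\xi|^2-|\sin\xi|^2=\frac{|\cos^2p-Z|-\sin^2p}{|1-Z|}.
\ee
So $\re\xi<h$ if and only if $|\cos^2p-Z|>\sin^2p+|1-Z|\cos p$. After squaring
and dividing by $\sin^2p$, this becomes $|Z|^2-1>2|1-Z|\cos p$. Since $|1-Z|=d$,
we conclude that $\re\xi<h$ exactly when
\be\label{Lcond}
\cos(\pi/L)<m .
\ee

{\bf Case (ii): $k\to1$.} If $\re\xi\le h$, then Eq.~(\ref{low}) gives
$|\zeta|\ge\cn^2h$. On the other hand, using $\dn h\ge\cn h$ and
Eq.~(\ref{asym}),
\be
\frac{|\zeta|}{\cn^2h}\le(1+|Z|)\frac{\jcs^2p}{\cn^2h}+|Z|\frac{k'^2}{\cn^4h}
=O\big(e^{-2K/L}\big)+O\big(e^{-2K(1-2/L)}\big).
\ee
This tends to zero because $L>2$. Hence $\re\xi>h$ at some $k=k_1<1$.

Assume now (\ref{Lcond}). By continuity there is a number $0<\beta_0<\pi/2$ with
the following property: for $|\beta|<\beta_0$, the function $\zeta(k,\beta)$ is
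nonreal on $0\le k\le k_1$, and both strict inequalities at the endpoints persist.
Note that $\beta_0<K'$ for every $k$. For each such $\beta$, the intermediate value
theorem gives $k\in(0,k_1)$ with $\re\xi=h$.

Different values $\beta\ge0$ give different waves. Indeed, the elliptic function
$t\mapsto S_0^z(t)$ determines $k$ and $|\omega|$ through its periods. It then
determines $\beta$, because $F_3=1$ exactly at $u\equiv K\pm i\beta$. We have
proved the following.

{\bf Result 2.} {\it Let $A=B=1$, $C>1$ and $|C-2D|<1$, with any field along $z$.
For every real $L>2$ with $\cos(\pi/L)<m$, and every sufficiently small
$\beta\ge0$, the chain has an exact wave (\ref{wave}) of wavelength $L$ and nonzero
velocity. For a given $L$ these waves are pairwise distinct, even up to translations
and rotations about $z$. If $m\ge1$, every $L>2$ occurs.}

For $m\ge1$ the wave numbers $2\pi/L$ thus fill the interval $(0,\pi)$. The
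reflection $n\to-n$ supplies the other half of the Brillouin zone.

\section{Energy of the Soliton and the Peierls-Nabarro Barrier}

For the soliton (\ref{sol}) put $f_n=\sech x_n$, $T_n=\tanh x_n$ and
$M_n=1-S_n^z$. The total spin deviation telescopes:
\be
\sum_nM_n=2R .
\ee
For the energy we use the identities
\be
T_{n+j}-T_n=f_nf_{n+j}\sinh jp,\qquad
(T_{n+j}-T_n)^2=2f_nf_{n+j}\cosh jp-f_n^2-f_{n+j}^2 .
\ee
Let $I_j=\sum_nf_nf_{n+j}$. The first identity gives $I_j=2j/\sinh jp$ for
$j\ge1$, whereas $I_0$ depends on the position of the soliton. We then find
\begin{align}
\sum_n\re(S_n^-S_{n+1}^+)&=R^2\big[2I_1\cos q-I_0\cos\chi-I_2\cos(2q+\chi)\big],
\nonumber\\
\sum_nM_nM_{n+1}&=R^2\big[I_0-2I_1\cosh p+I_2\cosh2p\big],\nonumber\\
\sum_nM_n^2&=2R^2\big[I_1\cosh p-I_0\big].
\end{align}
In the Hamiltonian, $I_0$ appears with the coefficient $-R^2(C-2D-\cos\chi)=0$.
Equation (\ref{one}) gives $2\cosh p\cos q-\cos(2q+\chi)=e^\eta$. The energy
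measured from the state $S_n^z=1$ is therefore
\be
E=2R(2C+2D+\Hf)-\frac{2R^2\,(\sinh\eta+2D\cosh^2p)}{\sinh p\cosh p}.
\ee
Inserting $4D\cosh^2p=e^\eta\sinh^2\eta$ and $R=e^{-\eta}\sinh2p/\sinh\eta$, we
obtain
\be
E=2R\,\big(\sqrt{C^2-1}+2D+\Hf\big).
\ee

On the lines $2D=C-1$ with $C>1$, and $2D=C+1$ with $C>5/3$, we have $\omega=0$.
There Eq.~(\ref{sol}) describes a standing breather that can be centered at any
point, with the same energy and the same total spin. Its Peierls-Nabarro barrier
vanishes.

\section{Fully Anisotropic Chain in a Transverse Magnetic Field}

We now allow arbitrary $A,B,C$ and put the field along $x$, as in
Ref.~\cite{LS}. Thus $(1,2,3)=(y,z,x)$, and in these axes
$\hat J={\rm diag}(B,C,A)$ and $\hat D={\rm diag}(0,D,0)$. The profile (\ref{par})
with $q=0$ reads
\begin{align}
S_n^x&=R\big[(\ell+\cos2\varphi)\jcs p-\jsc p\,\dn(u+h)\dn(u-h)\big],\nonumber\\
S_n^y&=R\cos\varphi\,[\dn(u+h)+\dn(u-h)],\nonumber\\
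S_n^z&=R\sin\varphi\,[\dn(u+h)-\dn(u-h)].\label{xyz}
\end{align}

\subsection{Conditions on the parameters}

In Cartesian components, Eqs.~(\ref{res}) and (\ref{val}) become
\begin{gather}
\vec r_\pm=R\,(-i\cos\varphi,\ \pm i\sin\varphi,\ \pm1),\nonumber\\
\vec F(u_++p)=R\jcs p\,\big(-i(1+\tau)\cos\varphi,\ i(1-\tau)\sin\varphi,\
\ell+\cos2\varphi+\tau\big).
\end{gather}
Let $B+C\ne0$ and $\sigma=\sin^2\varphi$. Condition (\ref{c1}) holds if
\be\label{x1}
\tau=\frac{B-C}{B+C},\qquad \ell=2\sigma+\frac{2(A-B)}{B+C},
\ee
for then $\vec F(u_++p)=\gamma\hat J\vec r_+$ with $\gamma=2\jcs p/(B+C)$. By
Eq.~(\ref{null}), condition (\ref{c2}) requires
$(C-2D)\sin^2\varphi=A+B\cos^2\varphi$, and its third component fixes $\omega$.
This gives
\be\label{x2}
\sigma=\frac{A+B}{B+C-2D},\qquad\omega=-R(A+B)\cot\varphi .
\ee

To find the field, we compare residues at $u_+$ in the equation $G_2=\Hf_0F_1$.
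For $j=1,3$ we have
\be
F_j(u_\pm+s)=r_{\pm,j}\big[s^{-1}\pm a_j+O(s)\big],\qquad
a_1=\jcs p,\quad a_3=\jcs p\,\cos2\varphi .
\ee
The derivative $F_2'$ has no residue. The other two terms of $G_2$ give
\be
\Hf_0=R\big[B(a_3-a_1+\gamma B)-A(a_3-a_1+\gamma A)\big].
\ee
Since $a_3-a_1=-2\sigma\jcs p$, Eq.~(\ref{x2}) reduces this to
\be\label{x3}
\Hf_0=\frac{4\sigma D(A-B)}{B+C}\,R\jcs p .
\ee
The case $k=1$ follows as before. One lets $k\to1$ with $p$, $\varphi$ and $B+C$
fixed, and reads Eqs.~(\ref{x1}) and (\ref{x2}) as definitions of the couplings.

\subsection{Cnoidal waves and solitons for given couplings}

Given the couplings, Eqs.~(\ref{x2}) and (\ref{x1}) determine $\sigma$, $\tau$ and
$\ell$, and Eq.~(\ref{lnt}) requires $\nu=1-2\tau\ell$. We must recover $k$ and
$p$. The numbers $X_1=\jsc^2p$ and $X_2=k'^2\jsc^2p$ obey $X_1X_2=\nu$ and
$(1+X_1)(1+X_2)=\ell^2$. So they are the roots of
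\be\label{quad}
X^2-(\ell^2-1-\nu)X+\nu=0,
\ee
and we set
\be\label{kp}
k^2=1-X_2/X_1,\qquad\jsc^2p=X_1 .
\ee

{\bf Case (i): $\nu\ge0$ and $\ell>1+\sqrt\nu$.} The roots satisfy
$X_1>X_2\ge0$. Equation (\ref{kp}) gives $0<k\le1$ and a unique $p\in(0,K)$.

{\bf Case (ii): $\nu<0$.} Here $\ell\ne0$, and the roots satisfy
$X_1>0>X_2>-1$. Hence $k>1$ and $X_1<1/(k^2-1)=\jsc^2K$. Equation (\ref{kp}) has
two solutions $p$ in $(0,2K)$, with opposite signs of $\dn p$. We choose the one
for which $\dn p$ has the sign of $\ell$.

In both cases Eq.~(\ref{lnt}) returns the prescribed values of $\ell$, $\nu$ and
$\tau$. This proves the following.

{\bf Result 3.} {\it Let $B+C\ne0$ and $B+C\ne2D$, and put}
\be
\sigma=\frac{A+B}{B+C-2D},\qquad\ell=2\sigma+\frac{2(A-B)}{B+C},\qquad
\nu=1-2\ell\,\frac{B-C}{B+C}.
\ee
{\it Suppose that $0<\sigma<1$, and that either $\nu<0$, or $\nu\ge0$ and
$\ell>1+\sqrt\nu$. Take $\sin^2\varphi=\sigma$, and take $k$ and $p$ as above.
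Then Eq.~(\ref{xyz}), with $\omega=-R(A+B)\cot\varphi\ne0$, is an exact travelling
wave in the field (\ref{x3}) along $x$. For $\nu=0$ it is a moving soliton.}

For example, if $(A,B,C)=(9,5,3)$ the hypotheses hold for all $-24<D<-3$. The wave
is built from dn functions for $D<-10$ and from cn functions ($k>1$) for $D>-10$.
At $D=-10$ the field is $\Hf_0=-5$, and with $\varphi=\pi/4$ we get the soliton
\begin{gather}
S_n^x=1-\tfrac32\sech(u+h)\sech(u-h),\nonumber\\
S_n^{y,z}=\sqrt{3/8}\;[\sech(u+h)\pm\sech(u-h)],\qquad
\cosh p=2,\quad\omega=-7\sqrt3 .
\end{gather}

For $A=B$ the field (\ref{x3}) vanishes. Result 3 then gives zero-field waves for
an open set of easy-plane chains, for instance those near $A=B=1$, $C=0$, $D=-1$.

\section{Restrictions on the Couplings}

\subsection{Sharpness of the uniaxial region}

Let $A=B=1$ and $C\ne0$, with the field along $z$. Consider any real travelling
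wave with $\omega\ne0$ and a meromorphic profile. Assume that $F_3$ is elliptic of
order two with period lattice $\Lambda$, that the poles of $\vec F$ are simple and
coincide with those of $F_3$, and that $2p,3p\notin\Lambda$. A carrier wave can be
absorbed in $F^\pm$, and a uniform precession in $\Hf$. No reflection symmetry is
assumed. We show that
\be\label{sharp}
|C-2D|<1<|C| .
\ee

At a pole $u_0$, the term $\omega F_3'$ in Eq.~(\ref{tw}) has a double pole. It can
be cancelled only if $u_0+p$ or $u_0-p$ is also a pole. So the two poles in a cell
can be written as $u_-$ and $u_+=u_-+p$, and the points $u_++p$ and $u_++2p$ are
regular. Equations (\ref{c1}) and (\ref{c2}) are then necessary.

The set of poles is invariant under complex conjugation. If $\bar u_-\equiv u_+$,
then $\bar u_+\equiv u_++p$ would be a pole. Hence $\bar u_-\equiv u_-$. It follows
that $F_3$ is real on the horizontal line through $u_\pm$, and that $R$ is real.

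Equation (\ref{c1}) gives $\vec F(u_++p)=c\,[w_+,-1/w_+,C]$. The constant $c$ is
real because $cC$ is real. The unit length condition reads $c^2(C^2-1)=1$, so
$|C|>1$. Finally, Eq.~(\ref{c2u}) gives $(C-2D)^2=1-\omega^2/R^2<1$. This proves
(\ref{sharp}).

Within this class, Result 2 therefore reaches every possible pair $(C,D)$ with
$C\ne0$. The easy-plane waves of Sec.~V lie outside the class, since their $S^z$ has
order four.

\subsection{The chain without on-site anisotropy}

Let $D=0$ and $\omega\ne0$, with any constant field. Suppose that $\vec F$ has a
pole at $u_0$ but is regular at $u_0\pm p$. Near $u_0$, Eq.~(\ref{eom}) is then a
linear differential equation for $\vec F$ with holomorphic coefficients. Its
solutions have no poles. Hence {\it every pole has another pole at distance $p$}.

Polynomials in $\sn u$, $\cn u$ and $\dn u$, with $0<k<1$, have poles only at
$iK'+\Lambda$, and a nonconstant one has at least one pole. A nonconstant profile of
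this kind can therefore move only if $p$ is a multiple of $2K$. This applies to
Lam\'e polynomials of every order. For $D=0$, the higher Lam\'e functions proposed
in Ref.~\cite{LS} thus give no moving waves with new wave numbers.

Shifted arguments meet a second obstruction. Assume $ABC\ne0$, and suppose that on
some horizontal line one component of $\vec F$ is real and the other two are purely
imaginary. This is the case for (\ref{xyz}) on the line $\im u=K'$. It is also the
case for (\ref{FW}), after a constant complex rotation about $z$. Suppose that the
poles on this line form a nonempty periodic set whose period is incommensurate with
$p$. Then one of them, say $u_0$, has $u_0+p$ and $u_0+2p$ regular. By the first
paragraph, $u_0-p$ is a pole.

Let $\vec r$ and $\vec r\,'$ be the leading Laurent coefficients at $u_0$ and
$u_0-p$, whatever the orders of these poles. Both are null vectors. The most singular
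term of the equation of motion at $u_0+p$ shows that $\hat J\vec r$ is a nonzero
multiple of $\vec F(u_0+p)$. The most singular terms at $u_0$ show that
$\vec r\times\hat J\vec r\,'$ is a multiple of $\vec r$. By Eq.~(\ref{null}) and the
symmetry of $\hat J$,
\be\label{orth}
\vec r\,'\cdot\vec F(u_0+p)=0 .
\ee
Write $\vec F(u_0+p)=(ia_1,ia_2,a_3)$ and $\vec r\,'=(ib_1,ib_2,b_3)$ with real
$a_j,b_j$. Then $a_3^2=1+a_1^2+a_2^2$ and $b_3^2=b_1^2+b_2^2>0$. The Cauchy-Schwarz
inequality gives $|a_3b_3|>|a_1b_1+a_2b_2|$, which contradicts Eq.~(\ref{orth}).
Incommensurate waves of this type therefore require $D\ne0$.

\section{Summary and Conclusions}

Placing two poles one lattice step apart reduces the travelling wave problem for the
Heisenberg chain to two residue conditions. For the uniaxial chain we solved them
throughout the region $|C-2D|<|A|<|C|$, which is sharp for the class of Sec.~VI\,A.
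In the open subregion (\ref{region}) we obtained a moving soliton with explicit
velocity, frequency and energy, and periodic waves of every wavelength $L>2$. For an
open set of fully anisotropic chains we obtained cnoidal waves at a specific
transverse field, with solitons on the hypersurface $\nu=0$. These solutions confirm
the expectation of Ref.~\cite{LS} that further exact solutions exist with elliptic
functions in a denominator.

Several questions remain open. We have not studied stability. For given couplings our
formula provides one soliton, up to symmetries, and we do not know whether solitons
with other velocities exist. Our results also leave open the existence of moving
solitons in the isotropic chain, since the obstructions of Sec.~VI\,B apply only to
the classes of profiles specified there.

\appendix
\section{ELLIPTIC AND THETA FUNCTIONS}

The standard formulas below can be found in Refs.~\cite{WW,BF}. We use
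$\jcs=\cn/\sn$, $\jsc=\sn/\cn$ and $\nd=1/\dn$.

{\it Shifts:} The function $\dn u$ has simple poles at $iK'+\Lambda$, and
\be
\dn(u+iK')=-i\jcs u,\qquad\dn(u+2iK')=-\dn u,\qquad\dn(u+2K)=\pm\dn u .
\ee
The upper sign applies for $k<1$ and the lower sign for $k>1$. For $k>1$ we use
\be
\sn(u,k)=k^{-1}\sn(ku,1/k),\quad\cn(u,k)=\dn(ku,1/k),\quad\dn(u,k)=\cn(ku,1/k),
\ee
and we write $K$ and $K'$ for $K(1/k)/k$ and $K'(1/k)/k$.

{\it Biquadratic relation:} For $f=\dn(u+h)$ and $g=\dn(u-h)$,
\be\label{biq}
f^2+g^2-2\ell fg+f^2g^2\jsc^2p=-\nu\jcs^2p .
\ee
Indeed, the left side is even and elliptic. Its principal part at $u_+$ vanishes
because $\jcs'p=-\ell\jcs^2p$. So it is constant, and its value follows by setting
$u=h$. The case $k=1$ follows by continuity.

In the remaining formulas $k<1$.

{\it Theta functions:} We write $\theta_j(u)=\vartheta_j(\pi u/2K)$, with nome
$e^{-\pi K'/K}$, and primes denote derivatives with respect to $u$. With
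$P(u)=\exp(\pi K'/4K-i\pi u/2K)$,
\be\label{half}
\theta_2(u+iK')=P(u)\theta_3(u),\qquad\theta_4(u+iK')=iP(u)\theta_1(u).
\ee
For a constant $c_p\ne0$ independent of $x$,
\begin{align}
\frac{\theta_1(x+p)\theta_1(x-p)}{\theta_1^2(x)}&=c_p\,(\jcs^2p-\jcs^2x),\nonumber\\
\frac{\theta_3(x+p)\theta_3(x-p)}{\theta_3^2(x)}&=c_p\,(\jcs^2p+k'^2\nd^2x).
\label{thprod}
\end{align}
In the first line both sides are elliptic and have the same zeros and poles. The
second line follows by the shift $x\to x+K+iK'$.

{\it Inversion:} The function $\zeta=\jcs^2\xi$ maps the rectangle $0<\re\xi<K$,
$|\im\xi|<K'$ conformally onto the plane cut along $(-\infty,0]$. Its inverse is
\be\label{inv}
\xi=\frac12\int_0^\infty
\frac{ds}{\sqrt{s+\zeta}\,\sqrt{s+\zeta+k'^2}\,\sqrt{s+\zeta+1}},
\ee
with principal square roots. At $k=0$ the rectangle becomes the strip
$0<\re\xi<\pi/2$, and $\jcs$ becomes $\cot$.

{\it Lower bound:} Let $0<x<K$, $|y|<K'$ and $s=-\sn^2(iy)\ge0$. The addition
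theorems give
\be\label{low}
|\jcs(x+iy)|^2=\frac{\cn^2x+s\dn^2x}{\sn^2x+s}
\ge\min(\jcs^2x,\dn^2x)\ge\cn^2x .
\ee

{\it Limit $k\to1$:} For fixed $0<\epsilon<1$,
\be\label{asym}
k'\sim4e^{-K},\qquad\cn(\epsilon K)\sim2e^{-\epsilon K}.
\ee
The second relation follows from $K'=\pi/2+O(k'^2)$ and the series
\be
\cn u=\frac{\pi}{2kK'}\sum_{j\in\mathbb Z}(-1)^j\sech\frac{\pi(u-2jK)}{2K'} .
\ee

\end{document}
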